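\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ent}{\operatorname{H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Error distances beyond the square-root barrier]{Error distances of full-length Reed--Solomon codes beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
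\keywords{Reed--Solomon codes, error distance, ordinary words, exponential sums, list recovery, reverse Minkowski theorem}
\subjclass[2020]{Primary 94B05; Secondary 11T23, 11T71, 11H06, 94B35}

\begin{document}
\begin{abstract}
A word of interpolation degree $k+m$ has distance at least $q-k-m$ from
the full-length Reed--Solomon code $\RS_q(k)$. Earlier proofs that this
bound is attained rest on Weil's estimate and require $m=O(\sqrt q)$.
We prove that over a prime field it is attained by every such word when
$m\le c\min\{k,p-k\}/(\log p)^4$, and we determine the whole distance
distribution asymptotically. At a fixed rate this range is optimal up
to a factor $O((\log p)^3)$. Also at a fixed rate, over prime fields and
in every fixed characteristic, the distance is $q-k-(1-o(1))m$ whenever
$m=o(q/\log q)$, and the order $q/\log q$ is best possible. In fixed
characteristic the largest excess over $q-k-m$ has exact order
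$m^2(\log q)/q$ for $q^{1/2+\varepsilon}\le m\le q/\log_2q$. The main
ingredient is a mean value theorem for exponential sums of large degree:
$O(m(\log p)^4)$ variables suffice for the asymptotic formula in
Vinogradov's system of degree $m$ modulo $p$, for all $m\le cp/\log p$.
Its proof combines list recovery by hidden derivatives, the reverse
Minkowski theorem, and an entropy inequality for translation-invariant
distributions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $q=p^e$ with $p$ prime, and let $\RS_q(k)$ be the code obtained by
evaluating the polynomials of degree less than $k$ at all points of
$\F_q$. Each word $u\in\F_q^q$ is the evaluation of exactly one
polynomial $f_u$ of degree less than $q$. Throughout, $\deg f_u=k+m$
with $k,m\ge1$ and $k+m\le q-1$. Root counting and interpolation show
that the \emph{defect}
\[
 \delta(u):=\dist(u,\RS_q(k))-(q-k-m)
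\]
lies between $0$ and $m$. The word is \emph{ordinary} if $\delta(u)=0$
and a \emph{deep hole} if $\delta(u)=m$.

Our main theorem estimates the defect for $m$ far larger than $\sqrt q$.
We write $\log$ for the natural logarithm and put
\[
 \kappa:=\min\{k,q-k\},\qquad
 \gamma:=\begin{cases}\log p,&e=1,\\ ep^2,&e\ge2.\end{cases}
\]

\begin{theorem}[Uniform bound and exact distances]\label{thm:main}
There are absolute constants $c,C>0$ for which the following statements
hold.
\begin{enumerate}[label=(\arabic*),ref=\arabic*,leftmargin=2.2em]
\item\label{it:uniform}\emph{Uniform bound.}
Every word of degree $k+m$ satisfies
\[
 \delta(u)\le C\,\frac{\gamma m^2}{\kappa}\cdot
 \frac{\log q}{\log(2+m/\sqrt q)}.
\]
In particular, $\delta(u)\le C\gamma m^2/(\varepsilon\kappa)$ if
$\varepsilon>0$ and $m\ge q^{1/2+\varepsilon}$.

\item\label{it:exact}\emph{Exact distance over prime fields.}
If $q=p$ and $m\le c\kappa/(\log p)^4$, every word of degree $k+m$
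satisfies
\[
 \dist(u,\RS_p(k))=p-k-m.
\]
Moreover, for $0\le r\le k+m$, the number of codewords that agree with
$u$ in exactly $r$ coordinates is
\begin{equation}\label{eq:distribution}
 (1+\theta)\binom pr p^{k-r}\sum_{j=0}^{k+m-r}\binom{p-r}{j}(-p)^{-j},
 \qquad|\theta|\le\exp\Bigl(-\frac{c\kappa}{m(\log p)^2}\Bigr).
\end{equation}

\item\label{it:sharp}\emph{Sharpness.}
Let $\delta_{\max}$ be the largest defect of a word of degree $k+m$.
Then $\delta_{\max}\ge m-q/\log_2q$. If $\varepsilon>0$,
$e\ge5/\varepsilon$ and $q^{1/2+\varepsilon}\le m\le q/e$, then also
\[
 \delta_{\max}\ge\frac{\varepsilon e\,m^2}{16p^3q}.
\]
\end{enumerate}
\end{theorem}

To compare the three parts, let the rate $k/q$ stay in a compact
subinterval of $(0,1)$. Part~(\ref{it:exact}) then holds for $m$ up to a
constant multiple of $p/(\log p)^4$, while part~(\ref{it:sharp})
produces words that are not ordinary as soon as $m>p/\log_2p$. For the
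first-order behaviour of the distance there is no logarithmic gap. If
$q\to\infty$ through primes, or through the powers of one prime,
part~(\ref{it:uniform}) gives
\[
 \dist(u,\RS_q(k))=q-k-(1-o(1))m\qquad\text{whenever }m=o(q/\log q),
\]
whereas $\delta_{\max}\ge m/2$ for $m\ge2q/\log_2q$. In fixed
characteristic, parts~(\ref{it:uniform}) and~(\ref{it:sharp}) match for
large $q$:
\[
 \delta_{\max}\asymp\frac{m^2\log q}{q}
 \qquad(q^{1/2+\varepsilon}\le m\le q/\log_2q).
\]
Thus part~(\ref{it:exact}) cannot hold over all finite fields.

Computing the error distance is the decision form of maximum-likelihood
decoding. For full-length codes, Cheng and Wan~\cite{ChengWan} related
decoding to the discrete logarithm problem, and Cheng and
Murray~\cite{ChengMurray} conjectured a classification of the deep holes.
The starting point of this paper is the work of Fan~\cite{Fan} on words
of prescribed degree $k+m$. It determines the deep holes among them for
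$3\le m\le7$, and for general $m\ge3$ under a lower bound on $q$. Chen
and Huang~\cite{ChenHuang} proved the Cheng--Murray conjecture for
$q>19683$, and Fang~\cite{Fang} proved it for all $q$. Apart from the
known exceptions in characteristic two, these results give
$\delta(u)\le m-1$. They leave open the value of the distance.

That question was studied by Y.~Li and Wan~\cite{LiWan2008}, Zhu and
Wan~\cite{ZhuWan}, J.~Li and Wan~\cite{LiWan2020}, and Gao and
Li~\cite{GaoLi}. The main term in \eqref{eq:distribution} is the one
found in~\cite{LiWan2020}. Gao and Li give sufficient conditions for all
words of degree $k+m$ to be ordinary at a fixed rate. All four papers
bound each character sum separately by Weil's theorem, and so need
$m=O(\sqrt q)$. When $q$ is a square this restriction is necessary
(Remark~\ref{rem:square}). Over prime fields, only very small savings
are known for an individual sum with a general polynomial of degree
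$m>\sqrt p$; see~\cite{CPR,CKOSW}. We know of no earlier result that
determines the distance of all words of degree $k+m$ when $m/\sqrt q$
tends to infinity.

We bound the character sums on average. Over a prime field the proof
has three steps. First, a polynomial whose exponential sum is very
large takes most of its values in a short interval, and there are few
such polynomials. To prove this we use the hidden-derivative
interpolation of Brakensiek, Chen, Putterman, Zhang and
Zheng~\cite{BCPZZ}, together with Kopparty's count of the solutions of a
differential equation~\cite{Kopparty}. Jeronimo~\cite{Jeronimo} has
applied these methods to list recovery with bounded input lists. We need
input lists of size comparable to $p$, and give a full proof in that
range. Second, the reverse Minkowski theorem of Regev and
Stephens-Davidowitz~\cite{RSD} confines the remaining polynomials with
large sums to few cosets of a subspace of small dimension. Third,
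translation invariance allows us to replace this unknown subspace by the
polynomials of degree at most $m/2$, so that the argument can be
iterated. The outcome is Theorem~\ref{thm:meanvalue}. It also gives the
asymptotic formula for the system of $m$ power sums modulo $p$ in
$O(m(\log p)^4)$ variables (Corollary~\ref{cor:powersums}).

Section~\ref{sec:criterion} reduces agreement counts to a mean value.
Sections~\ref{sec:uniform}, \ref{sec:exact} and~\ref{sec:sharp} prove
the three parts of Theorem~\ref{thm:main} in order.
Section~\ref{sec:conclusion} contains the application to power sums and
lists what remains open. The only deep results that we quote are Weil's
bound and the reverse Minkowski theorem.

\section{An agreement criterion from mean values of character sums}
\label{sec:criterion}

Let $U_m$ be the multiplicative group of the $q^m$ series
$1+a_1z+\cdots+a_mz^m$ over $\F_q$, taken modulo $z^{m+1}$. For a monic
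polynomial $F$ of degree $n$, put $[F]:=z^nF(1/z)\in U_m$. This map is
multiplicative. Two monic polynomials of degree $k+m$ have the same
class exactly when their difference has degree less than $k$. For
$S\subseteq\F_q$, put $P_S:=\prod_{x\in S}(X-x)$.

For a character $\chi$ of $U_m$ and a real number $T\ge0$, define
\[
 s(\chi):=\frac1q\sum_{x\in\F_q}\chi(1-xz),\qquad
 \lambda(\chi):=1-|s(\chi)|^2,\qquad
 Z_m(T):=\sum_\chi\exp(-T\lambda(\chi)).
\]
The function $Z_m$ is nonincreasing, $Z_m(0)=q^m$, and the trivial
character contributes $1$. With $x,y$ independent and uniform in $\F_q$,
\begin{equation}\label{eq:variance}
 \lambda(\chi)=\tfrac12\,\E_{x,y}\,|\chi(1-xz)-\chi(1-yz)|^2.
\end{equation}

We use Weil's theorem in the following form; see~\cite{LiWan2020} or
\cite[Section~3]{GaoLi}. For $\chi\ne1$ and $0\le i\le m$,
\begin{equation}\label{eq:weil}
 \Bigl|\sum_{H\text{ monic},\ \deg H=i}\chi([H])\Bigr|
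 \le\binom{m-1}{i}q^{i/2}.
\end{equation}
The case $i=1$ gives
\begin{equation}\label{eq:weilrange}
 Z_m(T)-1\le q^m\exp(-3T/4)\qquad(m\le\sqrt q/2).
\end{equation}

\begin{lemma}[Sums over subsets]\label{lem:subsets}
For $0<n<q$ and every character $\chi$,
\[
 \Bigl|\sum_{|S|=n}\chi([P_S])\Bigr|
 \le(q+1)\binom qn\exp\Bigl(-\frac{n(q-n)}{2q}\lambda(\chi)\Bigr).
\]
\end{lemma}
\begin{proof}
Put $\alpha=n/q$. The sum, multiplied by $\alpha^n(1-\alpha)^{q-n}$, is
the coefficient of $t^n$ in $\prod_x(1-\alpha+\alpha t\chi(1-xz))$.
For $|w|=1$ we have
$|1-\alpha+\alpha w|^2=1-2\alpha(1-\alpha)(1-\operatorname{Re}w)$.
On $|t|=1$ the product therefore has modulus at most
\[
 \exp\bigl(-\alpha(1-\alpha)q(1-|s(\chi)|)\bigr)
 \le\exp\bigl(-\alpha(1-\alpha)q\lambda(\chi)/2\bigr),
\]
and the coefficient obeys the same bound. Finally
$\binom qn\alpha^n(1-\alpha)^{q-n}\ge1/(q+1)$, because this is the
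largest term of the binomial distribution.
\end{proof}

Let $W_n(u)$ be the number of pairs $(S,g)$ in which $|S|=n$ and $g$ is
a codeword that agrees with $u$ on $S$. Thus $\delta(u)\le i$ if and
only if $W_{k+m-i}(u)>0$.

\begin{proposition}[Agreement criterion]\label{prop:criterion}
Let $m\le\kappa/2$, $0\le i\le m$ and $n=k+m-i$. Then
\[
 \biggl|\frac{W_n(u)}{\binom qnq^{k-n}}-1\biggr|
 \le(q+1)\bigl(Z_m(\kappa/8)-1\bigr)
 \min\Bigl\{1,\binom miq^{-i/2}\Bigr\}.
\]
\end{proposition}
\begin{proof}
Scale $u$ so that $f_u$ is monic. Writing $f_u-g=P_SH$ shows that
$W_n(u)$ counts the pairs $(S,H)$ with $|S|=n$, $H$ monic of degree $i$,
and $[P_S][H]=[f_u]$. By orthogonality,
\[
 W_n(u)=q^{-m}\sum_\chi\overline{\chi([f_u])}
 \sum_{|S|=n}\chi([P_S])\sum_H\chi([H]).
\]
The trivial character contributes $\binom qnq^{k-n}$. For the others,
bound the sum over $H$ by \eqref{eq:weil} or by $q^i$, and apply
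Lemma~\ref{lem:subsets}. Here $\min\{n,q-n\}\ge\kappa/2$, so
$n(q-n)/(2q)\ge\kappa/8$.
\end{proof}

\begin{lemma}[Cosets]\label{lem:cosets}
For a subgroup $\Gamma$ of the character group and any character
$\chi_0$,
\[
 \sum_{\chi\in\chi_0\Gamma}\exp(-T\lambda(\chi))
 \le\sum_{\chi\in\Gamma}\exp(-T\lambda(\chi)).
\]
\end{lemma}
\begin{proof}
Expanding $\exp(T|s(\chi)|^2)$ in a power series gives
$\exp(-T\lambda(\chi))=\sum_{g\in U_m}a_g\chi(g)$, where the $a_g\ge0$
do not depend on $\chi$. The left side equals
$|\Gamma|\sum_{g\in\Gamma^\perp}a_g\chi_0(g)$, which is largest for
$\chi_0=1$.
\end{proof}

We also need the characters of order $p$ explicitly. Put
$J_m:=\{j:1\le j\le m,\ p\nmid j\}$, and define $\sigma_j(g)$ by
$-zg'(z)/g(z)\equiv\sum_{j\ge1}\sigma_j(g)z^j\pmod{z^{m+1}}$. Then
\begin{equation}\label{eq:sigma}
 \sigma=(\sigma_j)_{j\in J_m}:U_m\longrightarrow\F_q^{J_m},
 \qquad\sigma_j(1-xz)=x^j,
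\end{equation}
is a homomorphism. It is surjective, because $\sigma_j(1-az^j)=ja$ and
$\sigma_i(1-az^j)=0$ for $i<j$. Its kernel contains the
$q^{\lfloor m/p\rfloor}$ elements of $U_m^p$, and hence equals $U_m^p$.
The characters with $\chi^p=1$ therefore correspond bijectively to the
polynomials $f=\sum_{j\in J_m}c_jX^j$, with
\[
 \chi_f(1-xz)=\exp\bigl(2\pi\sqrt{-1}\,\Tr f(x)/p\bigr),
\]
where $\Tr$ is the trace to $\F_p$. For $a\in\F_p$, let $\|a\|$ be the
distance from $a/p$ to the nearest integer. Since
$8\|a\|^2\le1-\cos(2\pi a/p)\le2\pi^2\|a\|^2$, we have
\begin{equation}\label{eq:cos}
 \lambda(\chi_f)=\E_{x,y}\Bigl(1-\cos\frac{2\pi\Tr(f(x)-f(y))}p\Bigr)
 \ge8\,\E_{x,y}\|\Tr(f(x)-f(y))\|^2.
\end{equation}
If $q=p>m$, every character has this form. In that case we identify the
character group with the space $G_m$ of polynomials over $\F_p$ of
degree at most $m$ without constant term, and write $\lambda(f)$ for
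$\lambda(\chi_f)$.

\section{Uniform bounds for the mean value}\label{sec:uniform}

\subsection{Prime fields: list recovery with long lists}

The interpolation in the next proof is that of~\cite{BCPZZ}, with a
different choice of monomials. The final count follows
\cite[Theorem~4.3]{Kopparty}.

\begin{lemma}[List recovery]\label{lem:recovery}
Let $1\le m\le p/(16(1+\log p))$ and $\ell\ge1$. For each $a\in\F_p$,
let $S_a\subseteq\F_p$ have at most $\ell$ elements. At most
$p^{7+400\ell m/p}$ polynomials $f\in\F_p[X]$ of degree at most $m$
satisfy $f(a)\in S_a$ for at least $p/2$ values of $a$.
\end{lemma}
\begin{proof}
Put $d=\lceil200\ell m/p\rceil$. We prove the bound $p^{2d+5}$, which is
trivial unless $d\le m$. Write $f^{[j]}$ for the Hasse derivatives. For
$Q\in\F_p[X,Y_0,\ldots,Y_d]$, put
$Q[f]=Q(X,f,f^{[1]},\ldots,f^{[d]})$.

\emph{Choice of monomials.} The weight of
$\mathbf c=(c_1,\ldots,c_d)\in\mathbb Z_{\ge0}^d$ is $\sum_jjc_j$. Let
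$N(w)$ be the number of vectors of weight at most $w$. Since $N$ grows
polynomially, some integer $w_0\ge0$ maximizes $N(w)\exp(-w/d)$. With
$N_0=N(w_0)$, this means that
\begin{equation}\label{eq:growth}
 N(w_0+v)\le N_0\exp(v/d)\qquad\text{for all }v\in\mathbb Z.
\end{equation}
Choose $\mathbf c$ uniformly among the vectors of weight at most $w_0$.
The probability that $c_j\ge v$ is $N(w_0-jv)/N_0\le\exp(-jv/d)$.
Summing over $v\ge1$ gives $\E c_j\le d/j$. By Markov's inequality, at
least $N_0/2$ of these vectors satisfy
\[
 c_1+\cdots+c_d\le2d(1+\log d)\le\frac{dp}{8m}.
\]
Let $\mathcal Q$ be the span of the monomials
$X^iY_0^{c_0}Y_1^{c_1}\cdots Y_d^{c_d}$ with $\mathbf c$ one of the
latter vectors, $0\le i<dp/4$ and $0\le c_0<dp/(8m)$. Then
\[
 \dim\mathcal Q\ge\frac{d^2p^2N_0}{64m}.
\]
Every $Q\in\mathcal Q$ has total degree less than $dp/(4m)<p$ in the
variables $Y_j$. If $\deg f\le m$, then $\deg Q[f]<dp/2$, and the same
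holds for all iterated partial derivatives of $Q$.

\emph{Interpolation.} For each $a\in\F_p$ and $b\in S_a$, we require
\begin{equation}\label{eq:local}
 Q\Bigl(a+t,\ b-\sum_{j=1}^d(-t)^jY_j,\ Y_1,\ldots,Y_d\Bigr)
 \equiv0\pmod{t^d}
\end{equation}
in $\F_p[t,Y_1,\ldots,Y_d]$. Each factor $Y_j$ produced by the
substitution comes with a factor $t^j$. The coefficient of $t^v$
therefore involves only monomials of weight at most $w_0+v$. By
\eqref{eq:growth}, condition \eqref{eq:local} consists of at most
$3dN_0$ linear equations. Since $d>192\ell m/p$, the total number
$3p\ell dN_0$ is less than $\dim\mathcal Q$. So there is a nonzero
solution $Q$.

Suppose that $f(a)=b\in S_a$, and put $t=X-a$. Taylor's formula
$f(a)=\sum_{j\ge0}(-t)^jf^{[j]}(X)$ and \eqref{eq:local} show that
$(X-a)^d$ divides $Q[f]$. Hence $Q[f]=0$ for every $f$ counted in the
lemma.

\emph{Counting solutions.} Put $Q_0=Q$. If $Q_\nu\notin\F_p[X]$, let
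$j_\nu$ be the largest index of a variable $Y_j$ occurring in $Q_\nu$,
and put $Q_{\nu+1}=\partial Q_\nu/\partial Y_{j_\nu}$. The degrees in
the $Y_j$ are less than $p$, so each $Q_\nu$ is nonzero and the sequence
reaches $\F_p[X]$ in fewer than $p$ steps. For each solution $f$ there
is thus a $\nu$ with $Q_\nu[f]=0$ and $Q_{\nu+1}[f]\ne0$. The last
polynomial has degree less than $p^2$, so it is nonzero at some
$\xi\in\F_{p^2}$. Put $j=j_\nu$.

The data $(\nu,\xi,f(\xi),f^{[1]}(\xi),\ldots,f^{[j]}(\xi))$ determine
$f$. Indeed, suppose that $f+h$ has the same data and $h\ne0$. Then $h$
vanishes at $\xi$ to some order $r$ with $j<r\le m<p$, and $h^{[v]}$
vanishes there to order exactly $r-v$ for $v\le j$. Expand
$Q_\nu[f+h]-Q_\nu[f]$ as a polynomial in $h,h^{[1]},\ldots,h^{[j]}$. The
term $Q_{\nu+1}[f]\,h^{[j]}$ has order exactly $r-j\ge1$ at $\xi$, and
all other terms have larger order. This contradicts
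$Q_\nu[f+h]=Q_\nu[f]=0$. There are at most
$p\cdot p^2\cdot p^{2(d+1)}=p^{2d+5}$ possible data.
\end{proof}

\begin{proposition}[Prime fields]\label{prop:weakprime}
If $q=p$, $1\le m\le p/(16(1+\log p))$ and $T>0$, then
\[
 \log Z_m(T)\le33\log p+80000\,\frac{m^2(\log p)^2}{T}.
\]
\end{proposition}
\begin{proof}
Let $f\in G_m$ have $\lambda(f)\le\eta$, where $\eta>0$. By
\eqref{eq:cos}, some $y$ satisfies $\E_x\|f(x)-f(y)\|^2\le\eta/8$. Hence
$f-f(y)$ takes at least half of its values in the set
$\{a:\|a\|\le\sqrt\eta/2\}$, which has at most $p\sqrt\eta+1$ elements.
As $f-f(y)$ determines $f$ and $m\le p/16$, Lemma~\ref{lem:recovery}
gives
\[
 \#\{f\in G_m:\lambda(f)\le\eta\}\le p^{32}\exp(B\sqrt\eta),
 \qquad B=400m\log p.
\]
Group the polynomials according to $\lfloor T\lambda(f)\rfloor$, and use
$B\sqrt{j/T}\le j/2+B^2/(2T)$. We obtain
\[
 Z_m(T)\le p^{32}\sum_{j\ge1}\exp\bigl(1-j+B\sqrt{j/T}\bigr)
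 \le5p^{32}\exp\bigl(B^2/(2T)\bigr).\qedhere
\]
\end{proof}

\subsection{Extension fields: reduction to characters of order $p$}

Let $Z'_m(T)$ be the part of $Z_m(T)$ coming from the characters with
$\chi^p=1$. The averaging over bases in the next proof is a variant of
the weight bound for transitive linear codes; compare
\cite{RaoSprumont}.

\begin{lemma}[Characters of order $p$]\label{lem:orderp}
For $0\le m\le q-2$ and $T>0$,
\[
 \log Z'_m(T)\le\frac{em^2\log q}{q}+\frac{p^4(em)^3}{T^2}.
\]
\end{lemma}
\begin{proof}
Let $V$ be the $\F_p$-space of functions $x\mapsto\Tr f(x)$ with
$\deg f\le m$, modulo constants, and let $K=\dim V\le em$. Since
$\Tr(a^px^{pj})=\Tr(ax^j)$, the polynomials $f=\sum_{j\in J_m}c_jX^j$
map onto $V$. The value $\lambda(\chi_f)$ depends only on the image
$v\in V$, and we denote it by $\lambda(v)$.

We first bound the kernel, which consists of the $f$ with $\Tr f=0$ on
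$\F_q$. Expanding the trace shows that then $c_j=0$ unless
$j\equiv j'p^t\pmod{q-1}$ for some $j'\in J_m$ and $1\le t<e$. In that
case write $j=ap^t+b$ with $0\le b<p^t$, so that $j'=a+bp^{e-t}$. As
$p\nmid jj'$, we have $1\le a\le m/p^t$ and $1\le b\le m/p^{e-t}$. Each
$t$ thus accounts for at most $m^2/q$ indices $j$, and the kernel has at
most $q^{em^2/q}$ elements.

We may assume that $K\ge1$. The linear forms $v\mapsto v(x)-v(y)$ with
$x\ne y$ span the dual of $V$. Choose pairs $(x_i,y_i)$, $1\le i\le K$,
whose forms are a basis. The affine group of $\F_q$ acts linearly on
$V$, so for each affine permutation $g$ the pairs $(gx_i,gy_i)$ also
give a basis. The group is transitive on ordered pairs of distinct
points. Therefore \eqref{eq:cos} and $1-1/q\ge1/2$ give
\[
 \lambda(v)\ge\frac4K\,\E_g\sum_{i=1}^K\|v(gx_i)-v(gy_i)\|^2.
\]
By Jensen's inequality,
\[
 \sum_{v\in V}\exp(-T\lambda(v))
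 \le\Bigl(\sum_{a\in\F_p}\exp(-4T\|a\|^2/K)\Bigr)^K
 \le\Bigl(1+2\sum_{a\ge1}\exp\Bigl(-\frac{4Ta^2}{p^2K}\Bigr)\Bigr)^K.
\]
Since $\exp(-x)\le x^{-2}$ for $x>0$, the logarithm of the right side is
at most $p^4K^3/T^2$.
\end{proof}

\begin{proposition}[Arbitrary fields]\label{prop:weakgeneral}
If $1\le m\le q-2$ and $0<T\le q$, then
\[
 \log Z_m(T)=O\Bigl(\frac{ep^2m^2\log q}{T}\Bigr),
\]
with an absolute implied constant.
\end{proposition}
\begin{proof}
An element $g\in U_m$ satisfies $g^p=1$ exactly when
$g\equiv1\pmod{z^{\lfloor m/p\rfloor+1}}$. Hence $\chi\mapsto\chi^p$
maps the characters of $U_m$ to characters of $U_{\lfloor m/p\rfloor}$.
Its fibres are cosets of $\{\chi:\chi^p=1\}$, and
$\lambda(\chi^p)\le p^2\lambda(\chi)$ by \eqref{eq:variance}. Applying
Lemma~\ref{lem:cosets} on each fibre gives
\[
 Z_m(T'+T'')\le Z'_m(T')\,Z_{\lfloor m/p\rfloor}(T''/p^2).
\]
Put $m_j=\lfloor m/p^j\rfloor$. By iteration, if
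$T_0+\cdots+T_{J-1}\le T$, then
\begin{equation}\label{eq:layers}
 Z_m(T)\le q^{m_J}\prod_{j=0}^{J-1}Z'_{m_j}(T_j/p^{2j}).
\end{equation}

Put $A=T/(ep^2m)$. We must show that $\log Z_m(T)=O(m(\log q)/A)$, which
is trivial if $A<1$. Otherwise choose $J\ge1$ with $p^{J-1}\le A<p^J$,
and take $T_j=2^{-(J-1-j)/4}\,T/7$. These numbers have sum less than
$T$. Since $p^j\le2^{-(J-1-j)}A$, Lemma~\ref{lem:orderp} gives
\[
 \log Z'_{m_j}(T_j/p^{2j})
 \le\frac{em^2\log q}{p^{2j}q}+\frac{49em}{A}\,2^{-(J-1-j)/2}.
\]
Insert this in \eqref{eq:layers}, and use $m_J\le m/A$, $e\le2\log q$
and $T\le q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(\ref{it:uniform})]
Put
\[
 \beta=\log(2+m/\sqrt q)\le\log q,\qquad
 A=\frac{\gamma m^2\log q}{\kappa\beta},
\]
and let $C_1\ge32$ be a large absolute constant. We show that
$\delta(u)\le2C_1A$. Since $\delta(u)\le m$, we may assume that
$C_1A<m$. Then $m<\kappa/(C_1\gamma)$. As $\gamma\ge1$, this gives
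$m\le\kappa/2$; if $q=p$, it also gives $m\le p/(16(1+\log p))$.

Suppose first that $m\le\sqrt q/2$. Then $\beta<1$, so
$m\log q<\kappa/32$. By \eqref{eq:weilrange},
\[
 (q+1)(Z_m(\kappa/8)-1)\le q^{3m}\exp(-3\kappa/32)<1.
\]
Proposition~\ref{prop:criterion} with $i=0$ gives $\delta(u)=0$.

Now let $m>\sqrt q/2$. Since $\kappa\le q/2$, we have
$A\ge m^2/\kappa\ge1/2$. Propositions~\ref{prop:weakprime}
and~\ref{prop:weakgeneral} give
\[
 \log\bigl((q+1)Z_m(\kappa/8)\bigr)
 =O(\gamma m^2(\log q)/\kappa)=O(A\beta).
\]
Take $i=\lceil C_1A\rceil$, so that $i\le m$ and $i\le2C_1A$. Then
\[
 \frac{i\sqrt q}{3m}\ge\frac{2C_1}{3}\cdot\frac m{\sqrt q}
 \ge2+\frac m{\sqrt q},
 \qquad
 \binom miq^{-i/2}\le\Bigl(\frac{3m}{i\sqrt q}\Bigr)^i
 \le\exp(-C_1A\beta).
\]
If $C_1$ is large enough, the error in
Proposition~\ref{prop:criterion} is less than $1$. Hence
$\delta(u)\le i$.
\end{proof}

\section{Exact distances over prime fields}\label{sec:exact}

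In this section $q=p$ is odd and $L:=\log p$. For $T$ of order $mL^2$,
Proposition~\ref{prop:weakprime} bounds $\log Z_m(T)$ by a small
multiple of $m$. We show that a further factor $O(L^2)$ in $T$ brings
$\log Z_m(T)$ close to zero.

\subsection{A subspace from the reverse Minkowski theorem}

Regev and Stephens-Davidowitz \cite[Theorem~1.2]{RSD} proved the
following. If a lattice $\Lambda\subset\mathbb R^n$ satisfies
$\det M\ge1$ for all its sublattices $M$, of any rank, then
\begin{equation}\label{eq:RM}
 \sum_{y\in\Lambda}\exp(-\pi t^2|y|^2)\le\frac32,
 \qquad t=10(\log n+2).
\end{equation}

\begin{lemma}[Concentration near a subspace]\label{lem:lattice}
Let $\varphi_1,\ldots,\varphi_n$ be linear forms on a finite-dimensional
$\F_p$-space $G$. Put $D(f)=\sum_j\|\varphi_j(f)\|^2$ and
$t=10(\log n+2)$. There is a subspace $W\subseteq G$ such that
\begin{gather}
 \dim W\le\log\sum_{f\in G}\exp(-\pi D(f)/2),\label{eq:dimW}\\
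 \sum_{\mathcal C\in G/W,\ \mathcal C\ne W}
 \exp\Bigl(-98\pi t^2\min_{f\in\mathcal C}D(f)\Bigr)
 \le\exp(-\pi t^2).\label{eq:massW}
\end{gather}
\end{lemma}
\begin{proof}
Let $G^0$ be the common kernel of the forms. Let $\Lambda$ be the
lattice of vectors $v\in p^{-1}\mathbb Z^n$ such that
$pv\equiv(\varphi_j(f))_j\pmod p$ for some $f\in G$. The map
$v\mapsto f$ is a surjective homomorphism $\Lambda\to G/G^0$ with kernel
$\mathbb Z^n$. The minimum of $|v|^2$ over the fibre of $f$ is $D(f)$.

Choose a sublattice $M\subseteq\Lambda$ minimizing $7^{\rank M}\det M$,
where the zero lattice has determinant $1$. The minimum exists because
$(\det M)^2$ is a positive multiple of $p^{-2n}$. Put $r=\rank M$. Then
$M$ is primitive and $\det M\le7^{-r}$. Let $W$ be the preimage in $G$
of the image of $M$ in $G/G^0$. Thus $\dim W\le r+\dim G^0$.

Poisson summation gives
\[
 \sum_{v\in M}\exp(-\pi|v|^2)\ge1/\det M\ge7^r.
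\]
For an upper bound, choose $r$ coordinates onto which $M$ projects
injectively. The vectors of $M$ in the fibre of a given $f$ project into
one coset of $\mathbb Z^r$, and they satisfy $|v|^2\ge D(f)/2+|v|^2/2$.
Moreover, $\sum_{a\in\mathbb Z}\exp(-\pi(a+x)^2/2)\le1+\sqrt2$ for every
real $x$. Hence
\[
 7^r\le(1+\sqrt2)^r\sum_{f\in G/G^0}\exp(-\pi D(f)/2).
\]
Multiply by $|G^0|$. Since $\log(7/(1+\sqrt2))>1$ and $\log p>1$, we
obtain \eqref{eq:dimW}.

Let $\Lambda'$ be the orthogonal projection of $\Lambda$ onto $M^\perp$.
A sublattice $M'\subseteq\Lambda'$ has a preimage in $\Lambda$ of rank
$r+\rank M'$ and determinant $\det M\det M'$. The choice of $M$
therefore gives $\det(7M')\ge1$. So \eqref{eq:RM} applies to
$7\Lambda'$, and every nonzero vector of $7\Lambda'$ has length at least
$1$. For each coset $\mathcal C\ne W$, take a shortest vector of
$\Lambda$ lying over $\mathcal C$, and let $y_{\mathcal C}$ be its
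projection. These vectors are distinct and nonzero modulo $M$. As $M$ is
primitive, the $y_{\mathcal C}$ are distinct and nonzero, and
$|y_{\mathcal C}|^2\le\min_{\mathcal C}D$. The left side of
\eqref{eq:massW} is thus at most
\[
 \sum_{0\ne y\in7\Lambda'}\exp(-2\pi t^2|y|^2)
 \le\tfrac12\exp(-\pi t^2).\qedhere
\]
\end{proof}

\subsection{Translation invariance and entropy}

Write $\Ent$ for Shannon entropy. For a random variable $F$ with values
in a finite set, and a real function $\phi$ on that set, Gibbs'
inequality states that
\begin{equation}\label{eq:gibbs}
 \Ent(F)\le\E\phi(F)+\log\sum_f\exp(-\phi(f)).
\end{equation}
Equality holds when the law of $F$ is proportional to $\exp(-\phi)$.

The translations $f(X)\mapsto f(X+a)-f(a)$ act linearly on $G_m$ and
preserve $\lambda$. The next proof uses the uniqueness argument behind
the Harder--Narasimhan filtration; compare~\cite{Grayson}.

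\begin{lemma}[Passage to a space of low-degree polynomials]
\label{lem:symmetry}
Let $1\le m<p$, and let $F$ be a random element of $G_m$ whose law is
translation invariant. For every subspace $W\subseteq G_m$ with
$\dim W\le m/4$,
\[
 \Ent(F\bmod G_{\lfloor m/2\rfloor})\le2\Ent(F\bmod W).
\]
\end{lemma}
\begin{proof}
For a subspace $U$, put $h(U)=\Ent(F\bmod U)$. The pair
$(F\bmod U,F\bmod U')$ determines $F\bmod(U\cap U')$, and each of its
members determines $F\bmod(U+U')$. Submodularity of entropy gives
\[
 h(U+U')+h(U\cap U')\le h(U)+h(U').
\]
Put $h_0=h(G_{\lfloor m/2\rfloor})$ and $\Phi(U)=h(U)+(2h_0/m)\dim U$.
The function $\Phi$ satisfies the same inequality, so the sum of two
minimizers of $\Phi$ is a minimizer. There is thus a unique largest
minimizer $U_0$. It is translation invariant, because $\Phi$ is.

If $f\in U_0$ has degree $j\ge2$, then $f(X+1)-f(1)-f(X)\in U_0$ has
degree $j-1$, since $j<p$. It follows that $U_0=G_j$ for some
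$0\le j\le m$. If $j\le m/2$, then $h(G_j)\ge h_0$. If $j>m/2$, then
$2h_0j/m\ge h_0$. In both cases
\[
 h_0\le\Phi(U_0)\le\Phi(W)\le h(W)+h_0/2.\qedhere
\]
\end{proof}

\subsection{The mean value theorem}

\begin{proposition}[Halving the degree]\label{prop:halving}
There is an absolute constant $C_2$ such that, if $p$ is sufficiently
large, $\sqrt p/2<m\le p/(16(1+L))$ and $T\ge0$, then
\[
 \log Z_m(T+C_2mL^4)\le\log Z_{\lfloor m/2\rfloor}(T)+2\exp(-75L^2).
\]
\end{proposition}
\begin{proof}
Put $m'=\lfloor m/2\rfloor$ and $n=\lceil2\cdot10^7mL^2\rceil$. By
Proposition~\ref{prop:weakprime},
\begin{equation}\label{eq:seed}
 \log\bigl(2Z_m(n/26)\bigr)\le\log2+33L+m/8\le m/4.
\end{equation}
For large $p$ we have $\sqrt p\le n\le p^2$, so $t=10(\log n+2)$ lies
between $5L$ and $30L$. Put $\tau=98\pi t^2$, and fix $C_2$ so that
$2\tau n\le C_2mL^4$. Let $T'=T+C_2mL^4$. Let $F$ be a random element of
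$G_m$ with law proportional to $\exp(-T'\lambda(f))$, and put
$\bar\lambda=\E\lambda(F)>0$. This law is translation invariant, and
\begin{equation}\label{eq:free}
 \log Z_m(T')=\Ent(F)-T'\bar\lambda.
\end{equation}

Choose $n$ pairs $(x_j,y_j)\in\F_p^2$ independently and uniformly, and
put
\[
 D(f)=\sum_{j=1}^n\|f(x_j)-f(y_j)\|^2.
\]
For $a\in\F_p$ we have
\[
 \exp(-\pi\|a\|^2/2)\le1-\pi\|a\|^2/4\le1-\frac{1-\cos(2\pi a/p)}{26}.
\]
By \eqref{eq:cos}, the mean of $\sum_f\exp(-\pi D(f)/2)$ over the choice
of pairs is at most $Z_m(n/26)$, and the mean of $\E_FD(F)$ is at most
$n\bar\lambda/8$. By Markov's inequality we can fix the pairs so that
\[
 \sum_{f\in G_m}\exp(-\pi D(f)/2)\le2Z_m(n/26),\qquad
 \E D(F)\le n\bar\lambda.
\]

Lemma~\ref{lem:lattice} and \eqref{eq:seed} now give a subspace $W$ of
dimension at most $m/4$ that satisfies \eqref{eq:massW}. Apply
\eqref{eq:gibbs} to $F\bmod W$ with
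$\phi(\mathcal C)=\tau\min_{\mathcal C}D$. This gives
$\Ent(F\bmod W)\le\tau n\bar\lambda+\exp(-\pi t^2)$. By
Lemma~\ref{lem:symmetry},
\[
 \Ent(F\bmod G_{m'})\le C_2mL^4\bar\lambda+2\exp(-75L^2).
\]
On each coset of $G_{m'}$, apply \eqref{eq:gibbs} with $\phi=T\lambda$
and then Lemma~\ref{lem:cosets}. Averaging over the cosets gives
\[
 \Ent(F\mid F\bmod G_{m'})\le T\bar\lambda+\log Z_{m'}(T).
\]
The left sides of the last two inequalities add up to $\Ent(F)$. The
proposition follows from \eqref{eq:free}.
\end{proof}

\begin{theorem}[Mean value theorem]\label{thm:meanvalue}
There is an absolute constant $C_3$ such that, if $p$ is sufficiently
large, $1\le m\le p/(16(1+\log p))$ and $T\ge C_3m(\log p)^4$, then
\[
 Z_m(T)-1\le\exp\Bigl(-\frac{T}{C_3m(\log p)^2}\Bigr).
\]
\end{theorem}
\begin{proof}
Put $C_3=2C_2+1$ and $T_0=C_3mL^4$. Apply
Proposition~\ref{prop:halving} repeatedly until the degree reaches a
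value $m'\le\sqrt p/2$. There are at most $2L$ steps, and the degrees
used have sum at most $2m$. Hence
\[
 \log Z_m(T_0)\le\log Z_{m'}(mL^4)+4L\exp(-75L^2).
\]
By \eqref{eq:weilrange},
$Z_{m'}(mL^4)-1\le\exp(mL-3mL^4/4)\le\exp(-75L^2)$ for large $p$.
Therefore $Z_m(T_0)-1\le\exp(-L^2)$. For $T\ge T_0$,
\[
 Z_m(T)-1=\sum_{f\ne0}\exp(-T_0\lambda(f))^{T/T_0}
 \le\bigl(Z_m(T_0)-1\bigr)^{T/T_0}\le\exp(-L^2T/T_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(\ref{it:exact})]
If $c$ is small enough, the hypothesis $1\le m\le c\kappa/L^4$ forces
$p$ to be large. It also gives $m\le\kappa/2$ and the hypotheses of
Theorem~\ref{thm:meanvalue} with $T=\kappa/8$. By
Proposition~\ref{prop:criterion},
\[
 W_n(u)=(1+\theta_n)\binom pnp^{k-n},\qquad
 |\theta_n|\le\eta:=(p+1)\exp\Bigl(-\frac{\kappa}{8C_3mL^2}\Bigr),
\]
for $k\le n\le k+m$. For $n<k$, interpolation gives the same formula
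with $\theta_n=0$. For $n>k+m$ we have $W_n(u)=0$.

Let $N_r$ be the number of codewords with exactly $r$ agreements. Then
$W_n(u)=\sum_r\binom rnN_r$, and binomial inversion gives
\[
 N_r=\binom prp^{k-r}\sum_{j=0}^{k+m-r}(-1)^ja_j(1+\theta_{r+j}),
 \qquad a_j=\binom{p-r}{j}p^{-j}.
\]
The $a_j$ are nonincreasing and have sum less than $3$. The alternating
sum $\sum_{j\le k+m-r}(-1)^ja_j$ is at least $a_0-a_1=r/p$. If $r=0$, it
is at least $a_2-a_3\ge(p-1)/(3p)$, because $k+m\ge2$. So it is always
at least $1/p$, and the relative error in \eqref{eq:distribution} is at
most $3p\eta$. Since $\kappa/(mL^2)\ge L^2/c$, this is at most
$\exp(-c\kappa/(mL^2))<1$ when $c$ is small enough. In particular
$N_{k+m}>0$, so the distance is $p-k-m$.
\end{proof}

\section{Counting and Frobenius obstructions}\label{sec:sharp}

The first lower bound is a counting argument. The second uses the
Frobenius relations between power sums, which also govern the dimension
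of BCH codes and the degrees of the ray class fields in~\cite{Lauter}.

\begin{proof}[Proof of Theorem~\ref{thm:main}~(\ref{it:sharp})]
Every element of $U_m$ is the class of a monic polynomial of degree
$k+m$. Recall that $W_{k+m-i}(u)>0$ exactly when $[f_u]=[P_S][H]$ with
$|S|=k+m-i$ and $H$ monic of degree $i$.

Put $j=\lfloor q/\log_2q\rfloor+1$, so that $q^j>2^q$. If $j>m$, the
first assertion is trivial. Otherwise the products with $i=m-j$ give at
most $2^qq^{m-j}<q^m$ classes. Some word therefore has defect at least
$m-j+1\ge m-q/\log_2q$.

For the second assertion, call $j\in J_m$ \emph{redundant} if
$j\equiv j'p^t\pmod{q-1}$ for some $t\ge0$ and some $j'\in J_m$ with
$j'<j$. Let $B$ be the number of redundant indices, and fix one pair
$(j',t)$ for each of them. By \eqref{eq:sigma}, the triangular system
$\sigma_j=\sigma_{j'}^{p^t}$ defines a subgroup of $U_m$ of index $q^B$.
This subgroup contains every $1-xz$, and hence every $[P_S]$. The monic
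polynomials of degree at most $\delta_{\max}$ give $q^{\delta_{\max}}$
classes, and these classes meet every coset of the subgroup. Therefore
$\delta_{\max}\ge B$.

To estimate $B$, put $s=\lfloor\log_pm\rfloor$, $w=e-s+1$ and
$R=s-w-2=2s-e-3$. The hypotheses give $s<e$ and
$R>2\varepsilon e-5\ge\varepsilon e$. Consider the $(p-1)^2p^{s-2}$
integers $j<p^s$ whose base-$p$ digits in positions $0$ and $s-1$ are
nonzero. They all lie in $J_m$. Suppose that the first $s$ digits of $j$
include $w$ consecutive zeros. A cyclic shift of its $e$ digits moves
these zeros to the top and gives a positive integer less than
$p^{e-w}=p^{s-1}\le j$. After removing factors of $p$ from that integer,
we see that $j$ is redundant.

Choose $j$ uniformly from this set. For $2\le t\le s-1-w$, let $E_t$ be
the event that digit $t-1$ is nonzero and digits $t,\ldots,t+w-1$ are
zero. There are $R$ such events, each of probability
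$\rho=(1-1/p)p^{-w}$. Two of them are disjoint if their indices differ
by at most $w$, and independent otherwise. Since $R\rho\le em/q\le1$,
their union has probability at least $R\rho-(R\rho)^2/2\ge R\rho/2$.
Using $p^s>m/p$, we conclude that
\[
 B\ge\frac{R(p-1)^3p^{2s-4}}{2q}\ge\frac{Rm^2}{16p^3q}
 \ge\frac{\varepsilon e\,m^2}{16p^3q}.\qedhere
\]
\end{proof}

\begin{remark}[Fields of square order]\label{rem:square}
Let $q$ be a square and $m\ge j:=\sqrt q+1$. Then
$\sigma_j([P_S])=\sum_{x\in S}x^j$ always lies in $\F_{\sqrt q}$,
whereas $\sigma_j$ maps $U_m$ onto $\F_q$. So some word of degree $k+m$
is not ordinary.
\end{remark}

\section{Consequences and limitations}\label{sec:conclusion}

Theorem~\ref{thm:meanvalue} also counts the solutions of the system
\begin{equation}\label{eq:system}
 x_1^j+\cdots+x_n^j=b_j\qquad(1\le j\le m)
\end{equation}
over $\F_p$. At least $m$ variables are needed if the system is to be
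solvable for every right side.

\begin{corollary}[Power sums modulo $p$]\label{cor:powersums}
There are absolute constants $c,C>0$ with the following property. Let
$p$ be prime, $1\le m\le cp/\log p$, $n\ge Cm(\log p)^4$ and
$b_1,\ldots,b_m\in\F_p$. Then \eqref{eq:system} has $(1+\theta)p^{n-m}$
solutions in $\F_p^n$, where
\[
 |\theta|\le\exp\Bigl(-\frac{cn}{m(\log p)^2}\Bigr).
\]
If also $p-n\ge Cm(\log p)^4$, the number of $n$-element subsets of
$\F_p$ satisfying \eqref{eq:system} is $(1+\theta')\binom pnp^{-m}$.
Here $\theta'$ obeys the same bound with $\min\{n,p-n\}$ in place of
$n$.
\end{corollary}
\begin{proof}
By orthogonality, $|\theta|\le\sum_{\chi\ne1}|s(\chi)|^n\le Z_m(n/2)-1$.
Similarly, Lemma~\ref{lem:subsets} gives
$|\theta'|\le(p+1)(Z_m(\min\{n,p-n\}/4)-1)$. Apply
Theorem~\ref{thm:meanvalue}. The factor $p+1$ is absorbed when $C$ is
large and $c$ is small.
\end{proof}

Several questions remain open. Over prime fields and at a fixed rate, we
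do not decide whether all words of degree $k+m$ are ordinary for $m$
between $cp/(\log p)^4$ and $p/\log_2p$. In our proof, one factor
$(\log p)^2$ comes from Proposition~\ref{prop:weakprime} and the other
from the value of $t$ in \eqref{eq:RM}. Over extension fields,
Theorem~\ref{thm:main}~(\ref{it:uniform}) loses a factor $p^2$. It
therefore does not go beyond $m=O(\sqrt q)$ when $2\le e\le4$, and we do
not know whether $\gamma$ can always be replaced by $O(\log q)$. The
proofs use translation invariance and do not apply to arbitrary
evaluation sets. Finally, they determine distances and count nearest
codewords, but give no efficient way to find one.

\end{document}
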